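\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}

\title[Non-reduced components for Enriques-Fano $3$-folds]
{A short proof of Nasu's theorem on curves on an Enriques-Fano $3$-fold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nasu showed that a half pencil with a suitable normal bundle on a hyperplane
section of an Enriques-Fano $3$-fold $X$ gives rise to a generically
non-reduced component of the Hilbert scheme of smooth connected curves in $X$.
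We give a short self-contained proof. Using both half pencils of the elliptic
fibration, we write the curves in question as $2\times 2$ determinants.
The resulting exact sequence computes the tangent space of the Hilbert scheme
and also detects the obstruction.
\end{abstract}
\maketitle

\section{Introduction}

The ground field $k$ is algebraically closed of characteristic $0$, and
$\Hilb^{sc}X$ stands for the Hilbert scheme of smooth connected curves in a
projective variety $X$. The first generically non-reduced component of such a
scheme was found by Mumford~\cite{Mumford}, for $X=\mathbb P^3$.
Curtin~\cite{Curtin} explained it by an infinitesimal computation, from which
Mukai and Nasu~\cite{MN} developed a criterion for a curve on a $3$-fold to be
obstructed. Nasu extended the criterion in \cite{NasuK3} and applied it to prime
Fano $3$-folds in \cite{NasuFano} and to Enriques-Fano $3$-folds in
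\cite{NasuEF}. The method has recently been carried over to curves in
$\mathbb P^5$ \cite{NasuCIQ}.

The purpose of this paper is to give a simpler proof of the main theorem of
\cite{NasuEF}. The terminology is recalled in \S\ref{sect:prelim}.

\begin{thm}[{Nasu \cite[Theorem~1.1]{NasuEF}}]\label{thm:main}
Let $S$ be a smooth hyperplane section of an Enriques-Fano $3$-fold $X$ of genus
$g$. Assume that the Enriques surface $S$ carries a half pencil $E$ with
\[
e:=(-K_X.E)\ge 2\qquad\text{and}\qquad H^1(E,N_{E/X}(E))=0.
\]
Then $\Hilb^{sc}X$ has a generically non-reduced irreducible component $W$ of
dimension $2g+2e-1$ such that, for a general member $C$ of $W$,
\begin{enumerate}
\item $C$ lies on an Enriques surface $S'\subset X$, and
\item $C\sim -K_X|_{S'}+2E'$ on $S'$, where $E'$ is a half pencil on $S'$.
\end{enumerate}
\end{thm}

The theorem follows by a dimension count from the next statement. This is the
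part of \cite[Theorem~1.2]{NasuEF} that matters here, together with the
dimension of the tangent space.

\begin{thm}\label{thm:obs}
Let $X$ be an Enriques-Fano $3$-fold of genus $g$, let $S\in|\cO_X(1)|$ be an
Enriques surface, and let $E$ be a half pencil on $S$ of degree $e\ge2$.
Put $\Lambda:=\bigl|-K_X|_S+2E\bigr|$.
\begin{enumerate}
\item A general member of $\Lambda$ is smooth and connected, and every smooth
member $C$ has $h^0(C,N_{C/X})=2g+2e$.
\item If $H^1(E,N_{E/X}(E))=0$, then a general member of $\Lambda$ has a first
order deformation in $X$ that does not extend to second order.
\end{enumerate}
\end{thm}

The only earlier proof of Theorem~\ref{thm:main} known to us is the original
one. It uses Hilbert-flag schemes, a vanishing theorem of Knutsen and Lopez and,
for the essential step, the criterion
\cite[Theorem~1.1 and Corollary~3.2]{NasuK3}. That criterion is proved by
writing the obstruction as a cup product, studying it on the open surface
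$S\setminus E$, and moving it from $C$ to $E$ through a second cohomology group
of $S$. We use none of these results.

Instead we bring in the other half pencil $F$ of the fibration $|2E|$.
Put $H=\cO_X(1)$. Then $\Lambda=|H+E+F|$, and since $E$ and $F$ are disjoint,
the equation of $C$ splits into partial fractions: it reads $u=v$, where $u$ and
$v$ are rational sections of $\cO_S(H)$ with poles along $E$ and $F$
respectively. Their common value $\sigma$ on $C$ has no pole, and $1,\sigma$
generate $\cO_C(H)$ with two evident relations. From this presentation
(Lemma~\ref{lem:det}) one reads off both that $\sigma$ gives exactly one extra
tangent direction and that multiplication by $\sigma$ is injective on
$H^1(S,2E)$. The obstruction is then found by restricting a single identity,
\eqref{eq:key}, to $E$ and to the deformed curve.

Some ideas are taken from Mukai and Nasu: moving $C$ along a normal vector field
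of $S$ with a pole, the class $\gamma$ attached to that vector field
\cite[\S2]{MN} (see Remark~\ref{rmk:credit}), and the concluding comparison of
dimensions \cite[\S3.1]{MN}, which goes back to \cite{Mumford}. What we need of
them is proved below.

Section~\ref{sect:prelim} collects standard facts. Theorem~\ref{thm:obs} is
proved in \S\ref{sect:obs} and Theorem~\ref{thm:main} in \S\ref{sect:comp}.

\section{Preliminaries}\label{sect:prelim}

\subsection{Enriques surfaces}

Let $S$ be an Enriques surface, that is, a smooth projective surface with
$H^1(\cO_S)=H^2(\cO_S)=0$ and $2K_S\sim0$. A \emph{half pencil} is an effective
divisor $E$, possibly reducible, such that $|2E|$ is a base-point-free pencil.
Such a pencil is an elliptic fibration: its fibers are connected because it is
complete and $H^1(\cO_S)=0$, and they have genus one by adjunction.
By \cite[VIII, \S17]{BHPV} it has exactly two multiple fibers $2E$ and $2F$, and
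\begin{equation}\label{eq:EF}
E\cap F=\emptyset,\qquad 2E\sim 2F,\qquad K_S\sim E-F\sim F-E.
\end{equation}

\begin{lem}\label{lem:surface}
Let $H$ be an ample divisor on $S$ with $H^2=2g-2$ and $H.E=e$.
\begin{enumerate}
\item $H^1(S,E)=H^1(S,-E)=0$ and $H^0(\cO_E(E))=H^1(\cO_E(E))=0$, and the same
holds for $F$. On the other hand, $H^1(\cO_E(2E))\ne0$.
\item The divisors $H$ and $H+E+F$ have no higher cohomology, and their spaces
of sections have dimensions $g$ and $g+2e$.
\item If $e\ge2$, then $|H+E+F|$ is base-point-free.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Twice any member of $|E|$ is a multiple fiber, so $h^0(S,E)=1$.
Also $h^2(S,E)=h^0(S,-F)=0$ and $\chi(S,E)=1$, so $H^1(S,E)=0$.
By symmetry $H^1(S,F)=0$, and this group is dual to $H^1(S,-E)$.
The sequence $0\to\cO_S\to\cO_S(E)\to\cO_E(E)\to0$ now shows that $\cO_E(E)$ has
no cohomology. Finally $\cO_E(2E)\simeq\cO_E(2F)\simeq\cO_E$ has a nonzero
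section and Euler characteristic $0$.

(2) Apply Kodaira vanishing and Riemann-Roch.

(3) Reider's theorem \cite{Reider} says that if $L$ is nef, $L^2\ge5$ and
$|K_S+L|$ has a base point, then some effective divisor $B\neq0$ has
$(L.B,B^2)=(0,-1)$ or $(1,0)$. Take $L=H+2E$, so that $K_S+L\sim H+E+F$ and
$L^2=H^2+4e>8$. Such a $B$ would have $H.B=1$ and $E.B=B^2=0$. It would thus be
an integral curve of square zero in a fiber, and that fiber would be $B$ or
$2B$. This is impossible, as fibers have degree $2e\ge4$.
\end{proof}

\subsection{Enriques-Fano $3$-folds}

A normal projective $3$-fold $X\subset\mathbb P^N$ is \emph{Enriques-Fano} if
some hyperplane section is an Enriques surface and $X$ is not a cone over it.
We write $H$ for $\cO_X(1)$ and for its restrictions; only the ampleness of $H$
will be used. The \emph{genus} of $X$ is $g=H^3/2+1$, also written
$(-K_X)^3/2+1$.

Let $S\in|H|$ be an Enriques surface, with equation $s\in H^0(X,H)$. As $S$ is a
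smooth Cartier divisor, $X$ is smooth along $S$, and $-K_X|_S\sim H-K_S$ by
adjunction. For a half pencil $E$ on $S$ we therefore have, by \eqref{eq:EF},
\begin{equation}\label{eq:class}
(-K_X.E)=H.E\qquad\text{and}\qquad -K_X|_S+2E\sim H+E+F.
\end{equation}

\begin{lem}\label{lem:dim}
The linear system $|S|$ on $X$ has dimension $g$.
\end{lem}

\begin{proof}
For $n\ge0$ we have $H^1(S,-nH)=0$, so $H^1(X,-(n+1)H)$ surjects onto
$H^1(X,-nH)$. Since $X$ is normal, $H^1(X,-nH)=0$ for some $n>0$ by the lemma of
Enriques-Severi-Zariski \cite[III, 7.8]{Hartshorne}. Hence $H^1(\cO_X)=0$, and
$\dim|S|=h^0(S,H)=g$.
\end{proof}

\subsection{Normal bundles and infinitesimal deformations}\label{subsec:def}

For an effective divisor $Z$ on $S$ with ideal $\cI_Z\subset\cO_X$, the normal
bundle $N_{Z/X}=\mathcal Hom(\cI_Z,\cO_Z)$ fits into the exact sequence
\begin{equation}\label{eq:normal}
0\longrightarrow\cO_Z(Z)\longrightarrow N_{Z/X}
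\xrightarrow{\ \nu\mapsto\nu(s)\ }\cO_Z(H)\longrightarrow0.
\end{equation}
We write $N_{E/X}(E)$ for $N_{E/X}\otimes\cO_S(E)$.

A \emph{deformation of order $n$} of a curve $C\subset X$ is a closed subscheme
$C_n$ of $X\times\Spec k[t]/(t^{n+1})$, flat over the second factor, with closed
fiber $C$. By flatness, multiplication by $t$ identifies $\cO_{C_n}/(t^n)$ with
the kernel of $\cO_{C_n}\to\cO_C$. First order deformations $C_1$ correspond to
the elements $\alpha$ of the tangent space $H^0(N_{C/X})$ of the Hilbert scheme,
by the rule $f|_{C_1}=t\,\alpha(f)$ for $f\in\cI_C$. If some $C_1$ does not
extend to second order, then the Hilbert scheme is singular at $[C]$.

We also use the usual smoothness criterion \cite[I.2]{Kollar}: if $Z$ is an
effective divisor on a fiber $S$ of a smooth projective family and
$H^0(N_{Z/S})=H^1(N_{Z/S})=0$, then the relative Hilbert scheme is \'etale over
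the base at $[Z]$.

\section{Deformations of curves on a hyperplane section}\label{sect:obs}

Let $X$, $S$ and $E$ be as in Theorem~\ref{thm:obs}, so that $\Lambda=|H+E+F|$
by \eqref{eq:class}. For a divisor $D$ supported on $E\cup F$, we regard
sections of $\cO_S(D)$ as rational functions, and sections of $\cO_S(H+D)$ as
rational sections of $\cO_S(H)$. Restricting such a section to $E$ means taking
its class in $\cO_E(D)=\cO_S(D)/\cO_S(D-E)$, or in $\cO_E(H+D)$.

Since $E\cap F=\emptyset$, the sequence
\[
0\to\cO_S(H)\to\cO_S(H+E)\oplus\cO_S(H+F)
\xrightarrow{(1,\,-1)}\cO_S(H+E+F)\to0
\]
is exact. As $H^1(S,H)=0$, every section of $\cO_S(H+E+F)$ has the form
\[
u-v,\qquad u\in H^0(S,H+E),\quad v\in H^0(S,H+F).
\]
Suppose that the divisor $C\in\Lambda$ defined by $u-v$ is smooth. Being ample,
$C$ is connected and is not contained in $E\cup F$. On $C$ we have $u=v$, where
$u$ is regular off $E$ and $v$ is regular off $F$. We thus obtain a regular
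section
\[
\sigma:=u|_C=v|_C\in H^0(C,H).
\]

\begin{lem}\label{lem:det}
The sequence
\begin{equation}\label{eq:det}
0\to\cO_S(-E)\oplus\cO_S(-F)
\xrightarrow{\left(\begin{smallmatrix}u&v\\1&1\end{smallmatrix}\right)}
\cO_S(H)\oplus\cO_S\xrightarrow{(1,\,-\sigma)}\cO_C(H)\to0
\end{equation}
is exact. Consequently,
\begin{enumerate}
\item $H^0(C,H)=H^0(S,H)\oplus k\sigma$, and
\item multiplication by $\sigma$ is an injection $H^1(S,2E)\to H^1(C,H+2E)$.
\end{enumerate}
\end{lem}

\begin{proof}
The first map is injective since $u\ne v$, the second is surjective, and their
composite is zero. By symmetry it suffices to check exactness in the middle on
$S\setminus E$. If a local section $(p,q)$ lies in the kernel there, then $p-qu$
vanishes on $C$. So $p-qu=f(v-u)$ with $f\in\cO_S(-F)$, and $(p,q)$ is the image
of $(q-f,f)$.

By Lemma~\ref{lem:surface}(1), the first term of \eqref{eq:det} has
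$H^0=H^1=0$, which gives (1). After twisting by $2E\sim2F$ this term becomes
$\cO_S(E)\oplus\cO_S(F)$, which again has $H^1=0$. This gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obs}]
(1) A general member of $\Lambda$ is smooth by Lemma~\ref{lem:surface}(3) and
Bertini's theorem, and it is connected because it is ample. Let $C$ be any
smooth member. Lemma~\ref{lem:surface}(2) and the sequence
$0\to\cO_S\to\cO_S(C)\to\cO_C(C)\to0$ give $h^0(\cO_C(C))=g+2e-1$ and
$H^1(\cO_C(C))=0$. Hence \eqref{eq:normal} for $Z=C$ is exact on global
sections, and Lemma~\ref{lem:det}(1) yields
\[
h^0(N_{C/X})=(g+2e-1)+(g+1)=2g+2e.
\]

(2) Twist \eqref{eq:normal} for $Z=E$ by $\cO_S(E)$, and let
\[
\partial\colon H^0(\cO_E(H+E))\longrightarrow H^1(\cO_E(2E))\ne0
\]
be the coboundary map. It is surjective because $H^1(N_{E/X}(E))=0$.
The restriction $H^0(S,H+E)\to H^0(\cO_E(H+E))$ is surjective because
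$H^1(S,H)=0$. So for a general pair $(u,v)$ the curve $C$ is smooth and
$\partial(u|_E)\ne0$. Fix such a pair. By the proof of (1), there is
$\alpha\in H^0(N_{C/X})$ with $\alpha(s)=\sigma$. The corresponding first order
deformation $C_1$ satisfies
\[
s|_{C_1}=t\sigma.
\]
We show that it does not extend to second order.

Cover $S$ by affine open sets $U_i\subset X$ with functions $x_i\in\cO_X(U_i)$
such that $x_i|_S$ is an equation of $E$ on $S\cap U_i$. Extend the regular
section $x_iu$ of $\cO_S(H)$ to $a_i\in H^0(U_i,H)$. Then $x_ja_i-x_ia_j$
vanishes on $S$, so
\begin{equation}\label{eq:key}
x_ja_i-x_ia_j=f_{ij}\,s\qquad\text{with } f_{ij}\in\cO_X(U_i\cap U_j).
\end{equation}
The rational functions $f_{ij}/(x_ix_j)=(a_i/x_i-a_j/x_j)/s$ satisfy the cocycle
condition. Their restrictions $\gamma_{ij}$ to $S$ therefore define a class
$\gamma\in H^1(S,2E)$.

\smallskip
\emph{Step 1: $\gamma\ne0$.}
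On $U_i$ the curve $E$ is the complete intersection $x_i=s=0$. So we can lift
$u|_E$ to a section $\nu_i$ of $N_{E/X}(E)=\mathcal Hom(\cI_E,\cO_E(E))$ over
$U_i$ by setting
\[
\nu_i(x_i)=0,\qquad\nu_i(s)=u|_E=(a_i/x_i)|_E.
\]
Applying $\nu_i$ to \eqref{eq:key} gives
$a_i\,\nu_i(x_j)=a_i\,(f_{ij}/x_i)|_E$. Now $a_i|_E$ is the restriction of
$x_i(u-v)$, which is an equation of $C$ near $E$. It is not a zero divisor,
since $C$ and $E$ have no common component. Cancelling it, we find
\[
(\nu_i-\nu_j)(x_j)=(x_j\gamma_{ij})|_E,\qquad(\nu_i-\nu_j)(s)=0.
\]
In other words, $\nu_i-\nu_j$ is the section $\gamma_{ij}|_E$ of the subsheaf
$\cO_E(2E)$ of $N_{E/X}(E)$. Thus $\gamma|_E=\partial(u|_E)\ne0$.

\smallskip
\emph{Step 2: if $C_1$ extends to a second order deformation $C_2$, then
$\gamma=0$.}
Since $s$ vanishes on $C$, flatness gives $s|_{C_2}=t\tilde\sigma$ with
$\tilde\sigma\in H^0(C_1,H)$. Reducing modulo $t^2$ shows that
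$\tilde\sigma|_C=\sigma$. On $C$ we have $a_i=x_i\sigma$, so on $C_1$ we have
\[
a_i=x_i\tilde\sigma+t\,r_i\qquad\text{with } r_i\in H^0(C\cap U_i,H).
\]
Substitute this and $s=t\sigma$ into the restriction of \eqref{eq:key} to $C_1$.
The terms with $\tilde\sigma$ cancel, leaving $x_jr_i-x_ir_j=f_{ij}\sigma$ on
$C$, that is,
\[
\sigma\,\gamma_{ij}|_C=\frac{r_i}{x_i}-\frac{r_j}{x_j}.
\]
Each $r_i/x_i$ is a section of $\cO_C(H+E)\subset\cO_C(H+2E)$. Hence
$\sigma\gamma=0$ in $H^1(C,H+2E)$, and $\gamma=0$ by Lemma~\ref{lem:det}(2).

\smallskip
The two steps together show that $C_2$ does not exist.
\end{proof}

\begin{rmk}\label{rmk:credit}
In the language of \cite[\S2]{MN} and \cite[\S2.4]{NasuK3}, $\sigma$ is the
exterior component of $\alpha$, the section $u$ is an infinitesimal deformation
with a pole, and $\gamma=d_S(u)$. Step~1 is a short proof of their formula
$d_S(u)|_E=\partial(u|_E)$. Step~2 and Lemma~\ref{lem:det} take the place of the
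rest of that theory. The criterion as quoted in \cite{NasuEF} asks for $E$ to be
irreducible; the argument above does not.
\end{rmk}

\section{The non-reduced component of the Hilbert scheme}\label{sect:comp}

It remains to let $S$ vary and to count dimensions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the family of smooth members of $|S|\simeq\mathbb P^g$
(Lemma~\ref{lem:dim}). By Lemma~\ref{lem:surface}(1) and \S\ref{subsec:def}, its
relative Hilbert scheme is \'etale over $|S|$ at $[E]$ and at $[F]$. Taking a
fiber product, we get an irreducible variety $T$, \'etale over $|S|$, and flat
families of divisors $E_\tau,F_\tau\subset S_\tau$ ($\tau\in T$) that equal
$E,F\subset S$ at a point $0\in T$.

Since $H^1(\cO_S)=0$, a line bundle on the total space that is trivial on $S$ is
trivial on the nearby fibers: its nowhere vanishing section extends, by
cohomology and base change. After shrinking $T$, the relations \eqref{eq:EF}
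therefore hold on every $S_\tau$. By semicontinuity we may also assume that
$H^1(\cO_{S_\tau})=H^2(\cO_{S_\tau})=0$ and $h^0(S_\tau,2E_\tau)\le2$.
Then $S_\tau$ is an Enriques surface, and $|2E_\tau|$ is the pencil spanned by
the disjoint divisors $2E_\tau$ and $2F_\tau$. So $E_\tau$ is a half pencil of
degree $e$.

By Lemma~\ref{lem:surface}(2), the linear systems
\[
\bigl|-K_X|_{S_\tau}+2E_\tau\bigr|=|H+E_\tau+F_\tau|
\]
form a $\mathbb P^{g+2e-1}$-bundle over $T$. Their smooth members form an
irreducible open subset $P$ of dimension $2g+2e-1$. A curve in such a system
lies on no member of $|S|$ other than $S_\tau$, because $-E_\tau-F_\tau$ is not
linearly equivalent to an effective divisor. Hence the natural morphism
$P\to\Hilb^{sc}X$ has finite fibers. The closure $W$ of its image is irreducible
of dimension $2g+2e-1$, and its general member has properties (1) and (2).

By Theorem~\ref{thm:obs}(1), applied to $(S_\tau,E_\tau)$, the tangent space of
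$\Hilb^{sc}X$ has dimension $\dim W+1$ at every point of the image of $P$.
By Theorem~\ref{thm:obs}(2), applied to $(S,E)$, the scheme $\Hilb^{sc}X$ is
singular at one of these points, so its dimension there is at most $\dim W$.
Thus $W$ is an irreducible component. At a general point of this component the
tangent space has dimension greater than $\dim W$, so the component is
generically non-reduced.
\end{proof}

\begin{ex}
The hypotheses of Theorem~\ref{thm:main} are verified in
\cite[Example~4.2]{NasuEF} for three Enriques-Fano $3$-folds, with
$(g,e)=(6,3)$, $(9,4)$ and $(13,6)$. The resulting components have dimensions
$17$, $25$ and $37$.
\end{ex}

\end{document}
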